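# Baldassarri's entire function over any local field: optimal growth and a Paley–Wiener theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldassarri constructed a $p$-adically entire function $\Psi$ with integral values on an unramified extension of $\mathbb Q_p$. He obtained its addition law and its zeros over $\mathbb Q_p$ only. We establish these results over every non-archimedean local field $K$, as he expected, and we answer his question whether $\Psi$ is a Galois covering. We then prove that $\Psi$ is both optimal and universal. It has the least possible growth at every radius, and its dilates topologically generate all entire functions with integral values on $K$. Products of these dilates give a Paley–Wiener theorem, which describes all entire functions of exponential type bounded on $K$ and yields sharp Bernstein and Phragmén–Lindelöf inequalities.

## 1. Introduction

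### 1.1 Previous results

Let $\mathbb Q_q$ be the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$. Baldassarri [B1, B2] studies the series $\Psi_q$ defined by
$$\sum_{j\ge0}p^{-j}\Psi_q(p^jx)^{q^j}=x.$$
The case $q\ne p$ was suggested by Candilera. The main results of [B2] are as follows; section numbers refer to its arXiv version.

* For every $q$, the series $\Psi_q$ is entire, maps $\mathbb Q_q$ into $\mathbb Z_q$, computes Teichmüller digits, and has an explicit Newton polygon.
* For $q=p$, it satisfies the addition law of Witt covectors, is bounded on every strip around $\mathbb Q_p$, and has one simple zero in each coset of $\mathbb Z_p$. In the arXiv version, the last two statements rest on an estimate whose proof is deferred to a sequel.

That paper leaves open the existence of $\Psi$ for ramified fields and the addition law for $q\neq p$ (end of §2). It also leaves open the strip estimates and the zeros for $q\ne p$ (§§3.3–3.4), and whether $\Psi$ is a Galois covering (§0.4).

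In later work [B3], Baldassarri gives a Mahler-type basis of uniformly continuous functions on $\mathbb Q_p$, indexed by $\mathbb Z[1/p]_{\ge0}$. He also announces a version for $\mathbb Q_p$ with entire basis functions built from $\Psi_p$. The index set used below comes from this work.

Two classical results form the background. Liouville's theorem fails over a complete, nontrivially valued non-archimedean field exactly when the field is locally compact [Sc, §§42–43]. So local fields are the widest setting in which $\Psi$ can exist. On the compact ring of integers, Amice [A] characterized local analyticity in terms of interpolation coefficients.

To my knowledge, neither the optimality of the growth of $\Psi$ nor a description of all entire functions of given type bounded on $K$ was known, even for $K=\mathbb Q_p$.

### 1.2 Notation

Let $K$ be a non-archimedean local field of any characteristic, with ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $C$ be a completed algebraic closure. Normalize $|\pi|=q^{-1}$, and write $\log=\log_q$. Put $K_n=\pi^{-n}\mathcal O$. Every $a\in K$ has a Teichmüller expansion $a=\sum_j[a_j]\pi^j$ with $a_j\in\mathbb F_q$.

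Let $D(a,r)\subset C$ be the closed disc of centre $a$ and radius $r$, and let $|f|_{a,r}$ be the supremum of $|f|$ on it. The *strip* of width $r\geq0$ is
$$\Sigma_r=\bigcup_{a\in K}D(a,r),\qquad\text{so that }\Sigma_0=K.$$
Write $\|f\|_r$ for the supremum of $|f|$ on $\Sigma_r$, and $\|f\|=\|f\|_0$. For $r>0$, a function is *analytic on $\Sigma_r$* if it is a convergent power series on each $D(a,r)$, $a\in K$.

Entire functions have coefficients in $C$ unless stated otherwise. The *type* of an entire function is
$$\tau(f)=\liminf_{n\to\infty}\,(q-1)q^{-n}\log^+|f|_{0,q^n}.$$
For real $\tau\ge0$, let $\mathcal B_\tau$ be the space of entire functions of type at most $\tau$ that are bounded on $K$. Define
$$\omega_\tau(r)=\int_{-\infty}^{\log r}\big\lfloor \tau q^{\lfloor u\rfloor}\big\rfloor\,du,\qquad \omega_\tau(0)=0 .$$
Thus $\omega_\tau(q^n)=\sum_{i<n}\lfloor\tau q^i\rfloor$, and $(q-1)q^{-n}\omega_\tau(q^n)\to\tau$. Note that $\omega_1(r)=0$ for $r\le1$.

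Let $w_m(X)=\sum_{i=0}^m\pi^iX_i^{q^{m-i}}$. The addition polynomials of ramified Witt vectors are the unique $\varphi_m\in\mathcal O[X_0,\dots,X_m;Y_0,\dots,Y_m]$ such that
$$w_m(\varphi_0,\dots,\varphi_m)=w_m(X)+w_m(Y)\qquad(m\ge 0);$$
see [FF, §1.2]. In characteristic $p$ they are simply $X_m+Y_m$.

### 1.3 New results

The first theorem settles the open questions listed in §1.1.

**Theorem A.** There is a unique $\Psi\in xK[[x]]$ such that
$$\sum_{j\ge0}\pi^{-j}\Psi(\pi^jx)^{q^j}=x.\tag{1}$$
It lies in $x+x^2\mathbb Z[\pi][[x]]$, is entire, and has the following properties.

1. $\Psi^{-1}(\mathcal O)=K$, the preimage being taken in $C$. For $a\in K$, the residue of $\Psi(\pi^{-j}a)$ is $a_j$.
2. For every $a\in K$, $\Psi$ maps $\{|z-a|<q\}$ isometrically onto $\{|z|<q\}$, and maps $a+\mathcal O$ onto $\mathcal O$. Its zeros are simple and form a system $Z$ of representatives of $K/\mathcal O$.
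3. For $a\in K$ and $r\ge1$, $\log|\Psi|_{a,r}=\omega_1(r)$. If $\operatorname{dist}(z,K)\ge1$, then $\log|\Psi(z)|=\omega_1(\operatorname{dist}(z,K))$.
4. Uniformly on bounded subsets of $C^2$,
$$\Psi(x+y)=\lim_{n\to\infty}\varphi_n\big(\Psi(\pi^nx),\dots,\Psi(x);\Psi(\pi^ny),\dots,\Psi(y)\big).$$
5. In characteristic $0$, the only automorphism $\sigma$ of the analytic line over $C$ with $\Psi\circ\sigma=\Psi$ is the identity, so $\Psi$ is not Galois. In characteristic $p$, $\Psi$ is an étale Galois covering with group $Z$.

Let $S=\mathbb Z[1/q]\cap[0,\infty)$ and $S_n=q^{-n}\mathbb Z_{\ge0}$. Write $s\in S$ as a finite sum $\sum_j s_jq^j$ with $0\le s_j<q$, and put
$$P_s(x)=\prod_{j\in\mathbb Z}\Psi(\pi^{-j}x)^{s_j}.$$
Call a family $(c_s)_{s\in S}$ in $C$ *admissible* if it is bounded and, for each $n$, $c_s\to0$ as $s\to\infty$ within $S_n$.

**Theorem B (Paley–Wiener).** Every bounded continuous $f:K\to C$ has a unique expansion $f=\sum_{s\in S}c_sP_s$ with admissible coefficients. The series converges uniformly on compact sets, every admissible family occurs, and $\|f\|=\sup_s|c_s|$. Moreover:

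1. For every real $\tau\geq 0$, $f$ is the restriction of a member of $\mathcal B_\tau$ if and only if $c_s=0$ for all $s>\tau$.
2. For $r\in q^{\mathbb Z}$, $f$ extends to a bounded analytic function on $\Sigma_r$ if and only if $(\pi^{-\omega_s(r)}c_s)_s$ is admissible. In that case $\|f\|_r=\sup_s|c_s|q^{\omega_s(r)}$.
3. $\min_{g\in\mathcal B_\tau}\|f-g\|=\sup_{s>\tau}|c_s|$. This tends to $0$ as $\tau\to\infty$ if and only if $f$ is uniformly continuous.

**Theorem C (optimality).**

1. $\mathcal B_0$ consists of the constants. For $\tau,r>0$ and $f\in\mathcal B_\tau$,
$$\|f\|_r\le q^{\omega_\tau(r)}\|f\|,\qquad \|f'\|\le q^{\lfloor\log\tau\rfloor}\|f\|.$$
Both constants are attained, for every $\tau$ and $r$.
2. Let $f$ be any entire function with $\|f\|\le1$ and $|f'(0)|\ge1$. Then $|f|_{0,r}\ge|\Psi|_{0,r}$ for every $r>0$. In particular $\tau(f)\ge\tau(\Psi)=1$.
3. The entire functions $f\in x+x^2K[[x]]$ of type $1$ with $f(K)\subset\mathcal O$ are exactly the products
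$$x\prod_{\lambda\in\Lambda\setminus\{0\}}(1-x/\lambda),$$
where $\Lambda$ is a system of representatives of $K/\mathcal O$ containing $0$.

Let $K\{x\}$ be the algebra of entire functions with coefficients in $K$, with the topology of uniform convergence on discs. Let $\mathscr E$ be the closure in it of $\mathcal O[\Psi(\pi^jx):j\ge0]$. For $K=\mathbb Q_p$ and $\pi=p$, this is the Hopf algebra $\mathscr E_1^\circ$ of [B2].

**Theorem D (generation).**

1. The closure of $\mathcal O[\Psi(\pi^jx):j\in\mathbb Z]$ in $K\{x\}$ is $\{f\in K\{x\}:f(K)\subset\mathcal O\}$.
2. $\mathscr E=\{f\in K\{x\}:\|f\|_1\le1\}$.
3. $\mathscr E$ is a Hopf algebra with an action of $\mathcal O$, in the following sense. If $f\in\mathscr E$, then $f(\alpha x)\in\mathscr E$ for all $\alpha\in\mathcal O$, and $f(x+y)$ lies in the closure of $\mathscr E\otimes_{\mathcal O}\mathscr E$ in $K\{x,y\}$.
4. The map $f\mapsto(f(\lambda+y)\bmod\pi)_{\lambda\in Z}$ induces an isomorphism $\mathscr E/\pi\mathscr E\cong\prod_{\lambda\in Z}\mathbb F_q[y]$.

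Part 4 corrects the description of the special fibre in the arXiv version of [B2]; see §7. No result of [B1, B2, B3] is used in the proofs.

## 2. Standard facts

**(F1) Zeros** [L]. Let $f=\sum f_i(x-a)^i\neq0$ converge on $D(a,r)$. Then $|f|_{a,r}=\max_i|f_i|r^i$, and this norm is multiplicative. The number $n_f(a,r)$ of zeros in $D(a,r)$, counted with multiplicity, is the largest $i$ attaining the maximum. For entire $f$, the function $u\mapsto\log|f|_{a,q^u}$ is continuous and piecewise affine, with right slope $n_f(a,q^u)$. A nonzero entire function equals $cx^m\prod(1-x/\lambda)$, the product running over its nonzero zeros.

**(F2) Congruences.** In any $\mathcal O$-algebra, if $u\equiv v\pmod{\pi^m}$ with $m\ge1$, then $u^{q^j}\equiv v^{q^j}\pmod{\pi^{m+j}}$. This follows from the binomial theorem, since $\pi\mid q$.

**(F3) Orthonormal bases** [Se, §1]. Let $V$ be a $K$-Banach space whose norm takes values in $|K|$. A family in the unit ball is an orthonormal basis if and only if its reduction modulo $\pi$ is an $\mathbb F_q$-basis. It is then also an orthonormal basis of $V\widehat\otimes_KC$. Over $K$ or $C$, an operator at distance less than $1$ from an isometric isomorphism is again an isometric isomorphism.

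We write $\mathcal O\langle y\rangle$ for the ring of power series over $\mathcal O$ whose coefficients tend to $0$.

## 3. Proof of Theorem A

### Step 1. Existence and growth

This step adapts the induction on the radius in [B2], which Baldassarri attributes to a discussion with Robba. Write (1) as
$$\Psi=x-\sum_{j\ge1}T_j,\qquad T_j=\pi^{-j}\Psi(\pi^jx)^{q^j}.$$
The term $T_j$ is divisible by $x^{q^j}$. Its coefficient of $x^m$ is a polynomial over $\mathbb Z[\pi]$ in the coefficients of $\Psi$ of degree less than $m$. This gives existence, uniqueness and integrality. In particular $|\Psi|_{0,r}=r$ for $r<1$.

Put $h_n=(q^n-1)/(q-1)$. We show by induction on $n\ge0$ that $\Psi$ converges on $D(0,q^n)$ and that
$$\log|\Psi|_{0,q^n}=h_n,\qquad n_\Psi(0,q^n)=q^n.\tag{2}$$
The values at smaller radii give
$$\log|T_j|_{0,q^n}=\begin{cases}j+q^jh_{n-j}=h_n-(h_j-j),&1\le j\le n,\\ j-q^j(j-n)<0,&j>n.\end{cases}$$
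These numbers tend to $-\infty$, so $\Psi$ converges on $D(0,q^n)$. For $n=0$ the term $x$ dominates. This proves (2) for $n=0$ and shows that
$$\Psi\in x+\pi x\,\mathcal O\langle x\rangle.\tag{3}$$

Let $n\ge1$. The term $T_1$ has norm $q^{h_n}$ and has $q^n>1$ zeros in the disc. Every $T_j$ with $j\geq2$ has smaller norm, since $h_j>j$. The term $x$ has degree $1$ and norm $q^n\le q^{h_n}$. Hence (2) follows from (F1).

### Step 2. A local model at every point of $K$

**Lemma 1.** For $a\in K$ we have $\Psi(a)\in[a_0]+\pi\mathcal O$, and
$$F_a(y):=\pi\big(\Psi(a+y/\pi)-\Psi(a)\big)\in y-y^q+\pi y\,\mathcal O\langle y\rangle.\tag{4}$$
Consequently,
$$\Psi(a+z)\in\Psi(a)+z+\pi z\,\mathcal O\langle z\rangle.\tag{5}$$

*Proof.* Substituting $y=\pi z$ shows that (4) implies (5). By (3), the first assertion and (5) hold on $K_0$. Assume that these two statements hold on $K_{n-1}$, where $n\geq1$, and let $a\in K_n$.

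For $j\ge1$ we have $\Psi(\pi^ja)\equiv[a_{-j}]\pmod\pi$. By (F2), $\Psi(\pi^ja)^{q^j}\equiv[a_{-j}]\pmod{\pi^{j+1}}$. So (1) gives
$$\Psi(a)\equiv a-\sum_{j\ge1}[a_{-j}]\pi^{-j}\equiv[a_0]\pmod{\pi\mathcal O}.$$

Equation (1) also gives
$$F_a(y)=y-\sum_{j\ge1}\pi^{1-j}\Big(\Psi(\pi^ja+\pi^{j-1}y)^{q^j}-\Psi(\pi^ja)^{q^j}\Big).$$
Apply (5) at the points $\pi^ja\in K_{n-1}$. The term $j=1$ lies in $\mathcal O\langle y\rangle$, and modulo $\pi$ it equals $(\Psi(\pi a)+y)^q-\Psi(\pi a)^q\equiv y^q$.

For $j\ge2$, the two values of $\Psi$ lie in $\mathcal O\langle y\rangle$ and agree modulo $\pi^{j-1}$. By (F2), their $q^j$-th powers agree modulo $\pi^{2j-1}$. So the $j$-th term lies in $\pi^j\mathcal O\langle y\rangle$. Since $F_a(0)=0$, this proves (4) on $K_n$ and completes the induction. ∎

### Step 3. Parts 1–3

The series $F_a\in y\mathcal O[[y]]$ has a unit linear coefficient, so it has a compositional inverse in $y\mathcal O[[y]]$. It is therefore an isometric bijection of the open unit disc of $C$, and also of $\pi\mathcal O$. Since $\Psi(a+z)=\Psi(a)+\pi^{-1}F_a(\pi z)$, the first sentence of part 2 follows.

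Let $c\in\mathcal O$ and $n\ge1$. By (2) and (F1), $\Psi-c$ has exactly $q^n$ zeros in $D(0,q^n)$. It has a zero in each of the $q^n$ cosets of $\mathcal O$ in $K_n$. So these are all its zeros in that disc, and they are simple. Together with Lemma 1, this proves parts 1 and 2.

Let $a\in K$. By (5), $|\Psi|_{a,1}=1$. By part 2,
$$n_\Psi(a,r)=q^{\lfloor\log r\rfloor}\qquad(r\ge1).\tag{6}$$
Integrating the slope gives $\log|\Psi|_{a,r}=\omega_1(r)$.

Now let $r=\operatorname{dist}(z,K)\ge1$, and choose $a\in K$ with $|z-a|=r$. The open disc of radius $r$ about $z$ contains no zero of $\Psi$. Hence $|\Psi(z)|=|\Psi|_{z,r}=|\Psi|_{a,r}$. This proves part 3.

### Step 4. The addition law

Fix $k\ge0$ and put $H=|\Psi|_{0,q^k}^{\,q^k}\geq 1$. Let $n>k$ be so large that
$$\varepsilon_n:=q^{2k-n}H^k\le1.$$
For $x\in D(0,q^k)$ and $0\le i\le n$, put $X_i(x)=\Psi(\pi^{n-i}x)$. For $0\le m\le n$, evaluate (1) at $\pi^{n-m}x$ and multiply by $\pi^m$. This gives
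$$\pi^nx-w_m(X(x))=\sum_{l\ge1}\pi^{-l}\Psi(\pi^{n+l}x)^{q^{m+l}}.$$
The $l$-th term has absolute value at most $q^{\,l-2(n+l-k)}\le q^{2k-2n}$.

Let $x,y\in D(0,q^k)$, and put $\alpha_i=X_i(x+y)$ and $\beta_i=\varphi_i(X(x);X(y))$. The preceding estimate gives $|w_m(\alpha)-w_m(\beta)|\le q^{2k-2n}$. Therefore $\delta_m:=|\pi^m(\alpha_m-\beta_m)|$ satisfies
$$\delta_m\le\max\Big(q^{2k-2n},\ \max_{i<m}\big|\pi^i(\alpha_i^{q^{m-i}}-\beta_i^{q^{m-i}})\big|\Big).\tag{7}$$

We claim that
$$\delta_m\le q^{2k-2n}H^{\max(0,\,m-n+k)}\qquad(0\le m\le n).$$
Suppose this holds for all $i<m$. Then $|\alpha_i-\beta_i|\le\varepsilon_n\le1$, so the $i$-th term in (7) is at most
$$\delta_i\max(1,|\alpha_i|)^{q^{m-i}}.$$
If $i\le n-k$, then $|\alpha_i|\le1$ and the last factor is $1$. If $i>n-k$, then $m-i<k$ and the last factor is at most $H$. The claim for $m$ follows.

Taking $m=n$ gives $|\Psi(x+y)-\beta_n|\le\varepsilon_n$. Since $\varepsilon_n\to0$, part 4 is proved.

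### Step 5. The Galois question

Suppose that $\operatorname{char}K=0$ and $\Psi\circ\sigma=\Psi$. By (F1), an automorphism of the line has the form $\sigma(x)=\alpha x+\beta$. It preserves $\Psi^{-1}(\mathcal O)=K$, so $\alpha,\beta\in K$.

If $\alpha\ne1$, then $\sigma$ fixes some $b\in K$, and $\alpha\Psi'(b)=\Psi'(b)$. This is impossible, because $\Psi'(b)$ is a unit by (5). So $\alpha=1$. Then $\mathbb Z\beta$ is a bounded set of zeros of $\Psi$, hence finite, and so $\beta=0$.

In characteristic $p$, equation (1) can be solved recursively by a series $\sum_i b_ix^{q^i}$. By uniqueness, $\Psi$ is additive and $\Psi'=1$, as for the Carlitz exponential. A nonconstant entire function is surjective, and translation by $Z=\ker\Psi$ is simply transitive on every fibre. ∎

## 4. Bases on discs and strips

The use of digit products goes back to Carlitz and was systematized by Conrad [Co]. Lemma 3 below is the analogue, for the $P_s$, of Amice's theorem on polynomial bases [A]. Lemma 2(c) is what allows us to pass to the non-compact field $K$.

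**Lemma 2.** Let $s\in S$.

(a) $\|P_s\|_r\le q^{\omega_s(r)}$ for all $r\ge0$.

(b) If $s\in S_k$, $a\in K$ and $q^k\le r<q^{k+1}$, then $|P_s|_{a,r}=q^{\omega_s(r)}$, and $P_s$ has exactly $sq^k$ zeros in $D(a,r)$.

(c) If $s\in S_m\setminus S_{m-1}$, $m>n$ and $r\le q^n$, then $|P_s|\le q^{n-m}q^{\omega_s(r)}$ on $\Sigma_r\cap D(0,q^n)$.

*Proof.* Since $\lfloor sq^i\rfloor=\sum_js_j\lfloor q^{i+j}\rfloor$, we have
$$\omega_s(r)=\sum_js_j\,\omega_1(q^jr).$$
By Theorem A, $\|\Psi(\pi^{-j}x)\|_r\le q^{\omega_1(q^jr)}$. This proves (a).

In (b), every $j$ with $s_j\neq0$ satisfies $q^jr\ge1$. Apply Theorem A(3) and (6) to each factor.

In (c), $P_s$ contains the factor $\Psi(\pi^mx)$. In the proof of (a) this factor was bounded by $1$. On $D(0,q^n)$ it is bounded by $q^{n-m}$. ∎

Fix $r=0$, or $r=q^k$ with $k\in\mathbb Z$. Put $e_s=\pi^{\omega_s(r)}P_s$. For each $n$ with $q^n\ge r$, put $U_n=\Sigma_r\cap D(0,q^n)$, and define a Banach space $V_n$ with the supremum norm as follows.

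* If $r=0$, then $V_n$ is the space of continuous functions $K_n\to C$.
* If $r=q^k$, then $U_n$ is a disjoint union of $q^{n-k}$ discs, and $V_n$ is the product of their Tate algebras over $C$.

**Lemma 3.** The family $(e_s)_{s\in S_n}$ is an orthonormal basis of $V_n$. The same holds with coefficients in $K$.

*Proof.* By (F3), it suffices to work over $K$ and reduce modulo $\pi$.

If $r=0$, the reduction of $V_n$ is the space of locally constant functions $K_n\to\mathbb F_q$. These are the functions of finitely many of the digits $x_j$, $j\geq -n$. The reductions of the $e_s$ are the monomials $\prod_{j\ge-n}x_j^{s_j}$ with exponents less than $q$, and these form a basis.

Let $r=q^k$. The discs $D(a,r)$ of $U_n$ are labelled by the digits $(a_j)_{-n\le j<-k}$. In the coordinates $x=a+\pi^{-k}y$, the reduction of $V_n$ is a product of copies of $\mathbb F_q[y]$, one for each disc.

Write $s\in S_n$ uniquely as $t+u$, with $t\in S_k$ and $u\in S_n\cap[0,q^{-k})$. Then $e_s=e_tP_u$. By Lemma 1, $P_u$ reduces on $D(a,r)$ to the constant $\prod_ja_j^{u_j}$. So the $P_u$ reduce to a basis of the $\mathbb F_q$-valued functions on the set of discs.

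By Lemma 2(b), $e_t$ reduces on every disc to a polynomial of degree exactly $tq^k$. As $t$ varies, this degree takes each value in $\mathbb Z_{\ge0}$ once. For fixed $t$, the leading coefficients of the $e_tP_u$ form the preceding basis multiplied by a nowhere vanishing function, so they again form a basis. Filtering by degree finishes the proof. ∎

**Corollary 4.** Let $f\neq0$ be entire and let $n\in\mathbb Z$. Then $f=\sum_{t\in S_n}b_tP_t$ uniformly on $D(0,q^n)$, where
$$\max_t|b_t|=\sup_{K_n}|f|,\qquad \max_t|b_t|\,q^{\omega_t(q^n)}=|f|_{0,q^n}.$$
If $t$ is the largest index attaining the second maximum, then $n_f(0,q^n)=tq^n$. If $f\in K\{x\}$, then all $b_t$ lie in $K$.

*Proof.* Lemma 3 with $r=q^n$ gives the expansion and the second equality. Restricting to $K_n$ and applying Lemma 3 with $r=0$ gives the first. The zero count follows from (F1), because the reductions of the $e_t$ have the distinct degrees $tq^n$. ∎

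Let $\mathcal A$ be the Banach space of admissible families with the supremum norm. Let $V$ be the Banach space of bounded functions on $\Sigma_r$ whose restriction to each $U_n$ lies in $V_n$.

**Proposition 5.** For $b\in\mathcal A$, the series $Tb=\sum_{s\in S}b_se_s$ converges uniformly on each $U_n$. The map $T:\mathcal A\to V$ is an isometric isomorphism.

*Proof.* By Lemma 2(c), the terms with $s\notin S_m$ are uniformly small on $U_n$ when $m$ is large. The terms with $s\in S_m$ tend to $0$ by admissibility. This gives convergence.

Fix $n_0$ with $q^{n_0}\ge r$. For $s\in S_{n_0}$, put $e'_s=e_s$. For $s\in S_m\setminus S_{m-1}$ with $m>n_0$, let $e'_s$ be $0$ on $U_{m-1}$ and equal to $e_s$ elsewhere. Then $e_s'\in V$, and $\|e_s-e'_s\|_r\le q^{-1}$ by Lemma 2(c).

Let $n\ge n_0$. By Lemma 3 and (F3), $(e'_s)_{s\in S_n}$ is an orthonormal basis of $V_n$. All the other $e'_s$ vanish on $U_n$. Hence, for $f\in V$, the expansions of the restrictions $f|_{U_n}$ in these bases are compatible as $n$ varies. Their coefficients form a single admissible family, of norm $\|f\|_r$.

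So $T'b=\sum_s b_se'_s$ defines an isometric isomorphism $\mathcal A\to V$. Since $\|T-T'\|\le q^{-1}$, the map $T$ is one too. ∎

## 5. Proof of Theorem B

The opening assertions are Proposition 5 with $r=0$. Part 2 follows from Proposition 5 with $r=q^k$, by restricting to $K$ and using uniqueness of the coefficients.

**Part 1.** Suppose that $c_s=0$ for $s>\tau$. Each set $S_m\cap[0,\tau]$ is finite. So Lemma 2(c) with $r=q^n$ shows that $\sum c_sP_s$ converges uniformly on every disc $D(0,q^n)$. Its sum is an entire extension of $f$. By Lemma 2(a),
$$\|f\|_r\le q^{\omega_\tau(r)}\|f\|\qquad(r\ge0).\tag{8}$$
Hence $f\in\mathcal B_\tau$.

Conversely, let $f\in\mathcal B_\tau$, and put $g=f-\sum_{s\le\tau}c_sP_s$. Applying (8) to the subtracted sum shows that $g\in\mathcal B_\tau$. Let $d_s$ be the coefficients of $g$; they vanish for $s\le\tau$. Suppose that they do not all vanish. Choose $s>\tau$ with
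$$|d_s|>q^{-1}\|g\|.$$

Let $n$ be any integer with $s\in S_n$. Expand $g=\sum_{t\in S_n}b_tP_t$ on $D(0,q^n)$ by Corollary 4. On $K_n$ we have
$$\sum_{t\in S_n}(b_t-d_t)P_t=\sum_{t\notin S_n}d_tP_t .$$
By Lemma 2(c), the right side is bounded on $K_n$ by $q^{-1}\|g\|$. By Lemma 3, $|b_s-d_s|\le q^{-1}\|g\|$, and so $|b_s|=|d_s|$. Corollary 4 now gives
$$|g|_{0,q^n}\ge|d_s|\,q^{\omega_s(q^n)}$$
for all large $n$. Thus $\tau(g)\ge s>\tau$, a contradiction.

**Part 3.** The formula for the minimum follows from part 1 and the isometry.

By (8), members of $\mathcal B_\tau$ are bounded on $\Sigma_1$, so they are Lipschitz on $K$. A uniform limit of such functions is uniformly continuous.

Conversely, a bounded uniformly continuous $f$ is a uniform limit of bounded functions $g$, each constant on the cosets of some $K_k$. Such a $g$ extends to $\Sigma_{q^k}$ as a constant on each disc. By part 2, its $s$-th coefficient has absolute value at most $\|g\|q^{-\omega_s(q^k)}$. This tends to $0$ as $s\to\infty$. By the isometry, the same is true of the coefficients of $f$. ∎

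## 6. Proof of Theorem C

**Part 1.** The statement about $\mathcal B_0$ and the first inequality follow from Theorem B(1) and (8).

For sharpness, put $k=\lfloor\log r\rfloor$ and $s=q^{-k}\lfloor\tau q^k\rfloor$. Then $\lfloor sq^i\rfloor=\lfloor\tau q^i\rfloor$ for $i\le k$, so $\omega_s(r)=\omega_\tau(r)$. The function $P_s$ lies in $\mathcal B_\tau$ and has $\|P_s\|=1$. It attains equality by Lemma 2(b).

Now put $j=\lfloor\log\tau\rfloor$. Then $\omega_\tau(q^{-j})=0$. For $a\in K$, (F1) and (8) give
$$|f'(a)|\le q^j|f|_{a,q^{-j}}\le q^j\|f\|.$$
By (5), equality holds for $f=\Psi(\pi^{-j}x)=P_{q^j}$.

**Part 2.** For $r\le1$ we have $|f|_{0,r}\ge r=|\Psi|_{0,r}$. We prove by induction on $n\ge0$ that
$$\log|f|_{0,q^n}\ge\omega_1(q^n),\qquad n_f(0,q^n)\ge q^n.\tag{9}$$
For $n=0$, this follows from $|f(0)|\le1\le|f'(0)|$ and (F1).

Assume (9) for $n$. Integrating the slope gives
$$\log|f|_{0,r}\ge\omega_1(r)=\log|\Psi|_{0,r}\qquad(q^n\le r\le q^{n+1}).\tag{10}$$
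Apply Corollary 4 on $D(0,q^{n+1})$. All the $|b_t|$ are at most $1$. So the largest maximizing index $t$ satisfies $\omega_t(q^{n+1})\ge\omega_1(q^{n+1})$.

This forces $t\ge1$. Indeed, if $t<1$, then $\lfloor tq^i\rfloor\le\lfloor q^i\rfloor$ for all $i$, with strict inequality for $i=0$. Hence $n_f(0,q^{n+1})=tq^{n+1}\ge q^{n+1}$. This proves (9) for $n+1$, and (10) then gives part 2.

**Part 3.** Let $f\in x+x^2K[[x]]$ be entire of type $1$, with $f(K)\subset\mathcal O$. By Theorem B,
$$f=c_1\Psi+\sum_{s<1}c_sP_s,\qquad |c_s|\le1.$$
By (5), each $P_s$ with $s<1$ is congruent to a constant modulo $\pi$ on each disc $D(a,1)$, $a\in K$. Therefore
$$f(a+z)\equiv f(a)+c_1z\pmod\pi$$
as power series in $z$. Taking $a=0$ shows that $c_1\equiv1$. By Hensel's lemma, $f$ has a zero in each coset of $\mathcal O$.

By parts 1 and 2, $|f|_{0,r}=|\Psi|_{0,r}$ for $r\ge1$. So $f$ has exactly $q^n$ zeros in $D(0,q^n)$ for $n\geq0$. The zeros already found are therefore simple, and there are no others. Now (F1) gives the product formula.

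Conversely, let $f$ be the product attached to $\Lambda$. It is entire, since every disc contains only finitely many points of $\Lambda$. Match each $\lambda\in\Lambda$ with the point $\lambda'\in Z$ in the same coset. Then $|\lambda|=|\lambda'|$. For $a\in K$ and $r\ge1$,
$$|x-\lambda|_{a,r}=\max(r,|a-\lambda|)=|x-\lambda'|_{a,r}.$$
Comparing the products for $f$ and $\Psi$ gives $|f|_{a,r}=|\Psi|_{a,r}$. Hence $f(K)\subset\mathcal O$ and $\tau(f)=1$. ∎

## 7. Proof of Theorem D

In parts 1 and 2, the set on the right is a closed $\mathcal O$-algebra containing the generators. So only the reverse inclusions need proof.

**Part 1.** Let $f\in K\{x\}$ with $f(K)\subset\mathcal O$. By Corollary 4, on each disc $D(0,q^n)$ we have a uniformly convergent expansion $f=\sum b_tP_t$ with $b_t\in\mathcal O$. Its partial sums give the required approximations.

**Part 2.** Put
$$Q_s=\Psi^{\lfloor s\rfloor}P_{s-\lfloor s\rfloor}\in\mathcal O[\Psi(\pi^jx):j\ge0].$$
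Let $n\ge0$. For $s\in S_n$, the function $Q_s$ has exactly $sq^n$ zeros in $D(0,q^n)$. By (F3), suitable scalar multiples of these $Q_s$ form an orthonormal basis of the Tate algebra of that disc.

The unscaled family $(Q_s)_{s\in S_n}$ is an orthonormal basis of $V_n$ for $r=1$. Indeed, the proof of Lemma 3 with $k=0$ applies with $\Psi^t$ in place of $e_t$, because by (5) $\Psi^t$ reduces to a polynomial of degree $t$ on each disc.

Now let $f\in K\{x\}$ with $\|f\|_1\le1$. Expand $f=\sum_{s\in S_n}b_sQ_s$ on $D(0,q^n)$, with $b_s\in K$. Restricting to $\Sigma_1\cap D(0,q^n)$ shows that $b_s\in\mathcal O$. Since $n$ is arbitrary, $f\in\mathscr E$.

**Part 3.** The first statement follows from part 2, since $\alpha\Sigma_1\subset\Sigma_1$. The second holds for the generators by Theorem A(4). It extends to $\mathscr E$ because $f\mapsto f(x+y)$ is a continuous algebra homomorphism.

**Part 4.** By part 2, the kernel of the map is $\pi\mathscr E$.

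For $\lambda\in Z$, put $\ell_\lambda=\Psi/(x-\lambda)\in\mathscr E$. By (5), $\ell_\lambda$ reduces to $1$ on $D(\lambda,1)$ and to $0$ on the other discs of $\Sigma_1$. Also $\Psi(\lambda+y)\equiv y\pmod\pi$.

Given polynomials $R_\lambda\in\mathcal O[y]$, choose integers $N_\lambda\ge\max(1,\deg R_\lambda)$ and set
$$f=\sum_{\lambda\in Z}R_\lambda(\Psi)\,\ell_\lambda^{N_\lambda}.$$
Fix $n\geq 0$ and let $M=|\Psi|_{0,q^n}$. If $|\lambda|>\max(q^n,M^2)$, the term indexed by $\lambda$ is bounded on $D(0,q^n)$ by
$$(M^2/|\lambda|)^{N_\lambda}\le M^2/|\lambda|.$$
So the series converges in $\mathscr E$. Its image is $(R_\lambda\bmod\pi)_\lambda$, which proves surjectivity. ∎

**The special fibre.** For $K=\mathbb Q_p$, the arXiv version of [B2] (abstract and §1.2) identifies $\mathscr E/p\mathscr E$ with the algebra of $\mathbb F_p$-valued functions on $\mathbb Q_p/p\mathbb Z_p$. This would force $\Psi^p-\Psi\in p\mathscr E$. But on the unit disc, $\Psi^p-\Psi$ reduces to $y^p-y\ne0$. By part 4, the special fibre is instead a disjoint union of affine lines indexed by $K/\mathcal O$. The group $K/\pi\mathcal O$ appears as the set of $\mathbb F_q$-points of these lines.
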